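# Undamped Spin Waves up to a First-Order Ferromagnetic Transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a nearest-neighbor classical ferromagnet in three dimensions carries undamped spin waves at fixed positive temperature, with no ergodic hypothesis. In a single phase of magnetization $M$, a small-amplitude wave on the scale $L$ of the sample precesses coherently for any number $o(L^{1/2})$ of periods. Its stiffness $D$ lies between $JM$ and $J/M$, to any desired accuracy. In a spin-polaron model with a strongly first-order Curie point, it follows that $D$ stays close to $D(0)$ up to $T_C$. We also show, with explicit errors, that the equilibrium spectrum changes there from a spin-wave line to a diffusive central peak, while the paramagnetic correlation length stays finite.

---

The Curie transition of La$_{1-x}$Ca$_x$MnO$_3$ near $x=\frac13$ differs sharply from that of an ordinary ferromagnet. Lynn *et al.* [1] found that the stiffness $D$ in $E=Dq^2$ stays finite at $T_C$, that the correlation length stays short, and that a central peak of width $\Lambda q^2$ takes over the spectrum. They favored an explanation by two coexisting phases. Later measurements confirmed the first-order transition and tied it to polaron formation [2], and the diffusion constant has been calculated in dynamical mean-field theory [3]. The survival of sharp spin waves at positive temperature, however, rests on perturbation theory or hydrodynamic assumptions [4]. Rigorous results cover long-range order [5,6], the spin-wave free energy [7], and a magnetization jump in annealed diluted magnets [8], all of which are static. Rigorous spin-wave dynamics has been obtained for mean-field couplings [9] and for low-energy wave packets on a chain [10]. We know of no derivation for short-range forces at fixed $T>0$.

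Here we give such a derivation and apply it to a model with the anomalies of Ref. [1]. We hold the conserved total spin slightly below its equilibrium value. The deficit is then taken up by a long-wavelength wave, which is itself in equilibrium and rotates at the chemical potential conjugate to the total spin. This picture is familiar from magnon condensates and from low-lying states at fixed total spin [11]. Our contribution is to prove it for an interacting thermal system, with bounds on the frequency and lifetime.

We work on a cubic torus of even side $L$ and volume $V=L^3$. Each site has a unit spin $\mathbf S_x$ and a lattice variable $n_x\in\{0,1\}$. The value $n_x=0$ represents a polaron, which switches off the exchange at that site. With $\boldsymbol\sigma_x=n_x\mathbf S_x$,

$$H=-J\sum_{\langle xy\rangle}\boldsymbol\sigma_x\cdot\boldsymbol\sigma_y+\Delta\sum_x n_x .$$

The Gibbs measure $\mu\propto e^{-\beta H}$, $\beta=1/T$, uses the uniform probability measure on each sphere. Statically this is the model of Ref. [8], and fixing $n\equiv1$ gives the Heisenberg model.

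The spins obey $\dot{\mathbf S}_x=(\partial H/\partial\mathbf S_x)\times\mathbf S_x$. We also allow heat-bath flips of the $n_x$ at any rate, and exchanges of the spins of neighboring polarons at rate $\gamma$. Both rates may be zero, in which case the motion is purely Hamiltonian. We write $\mathcal L=\mathcal A+\mathcal S$ for the generator, with $\mathcal A$ the precession and $\mathcal S$ the jumps, and $P_t=e^{t\mathcal L}$. Fourier components are $\hat{\mathbf S}_q=V^{-1}\sum_xe^{-iq\cdot x}\mathbf S_x$, and likewise for $\boldsymbol\sigma$. The magnetization $\mathbf m=\hat{\mathbf S}_0$, of length $m$, is conserved. Finally, $\varepsilon_q=2\sum_j(1-\cos q_j)$, and $\varepsilon_1\simeq(2\pi/L)^2$ is its smallest positive value.

We use two standard facts. The first is Gaussian domination [5]. Let $\xi$ be the real orthonormal Fourier coordinates of $\boldsymbol\sigma$ with $q\ne0$, multiplied by $(\beta J\varepsilon_q)^{1/2}$. Then $\langle e^{k\cdot\xi}\rangle_\mu\le e^{|k|^2/2}$ for all real $k$, also in a uniform field. Expanding in $k$, or averaging over Gaussian $k$, gives

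$$V\langle|\hat\sigma^a_q|^2\rangle_\mu\le \frac{T}{J\varepsilon_q},\qquad
\Big\langle e^{\frac12\beta JV\sum_{q\neq0}\lambda_q\varepsilon_q|\hat{\boldsymbol\sigma}_q|^2}\Big\rangle_\mu\le\prod_{q\ne0}(1-\lambda_q)^{-3/2} \tag{1}$$

for $0\le\lambda_q=\lambda_{-q}<1$.

The second concerns a continuous local observable $F$, its translates $F_x$, and the compact set $\mathcal G$ of translation-invariant infinite-volume Gibbs states [12]:

$$\frac{d}{ds}\Big|_{0+}\lim_{L\to\infty}\frac1V\ln\big\langle e^{s\sum_xF_x}\big\rangle_\mu=\max_{\omega\in\mathcal G}\omega(F). \tag{2}$$

By the exponential Markov inequality, $V^{-1}\sum_xF_x$ exceeds this maximum by a fixed amount with probability exponentially small in $V$. The ergodic components of states in $\mathcal G$ also belong to $\mathcal G$.

We begin with the ordered phase. Fix $0<M\le1$, $0<\tau\le\frac14$ and $0<\delta\le10^{-4}\tau^3M^9$, and put

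$$M_+^2=M^2+\tau\delta/4,\qquad u_0=M^2-\delta,\qquad b=(1+\tau)/u_0 .$$

By rounding the corner of a piecewise linear function, choose a smooth $\varphi$ with

$$1-\tau\le\varphi'\le b,\qquad \varphi(u)\ge\max\{(1-\tau)(u-u_0),\,b(u-u_0)\},\qquad\varphi(u_0)\le\tau\delta/4 . \tag{3}$$

Define the ensemble

$$d\nu=Z^{-1}e^{-N\varphi(m^2)}\,d\mu,\qquad N=\tfrac12\beta J\varepsilon_1V .$$

It is stationary because $m$ is conserved. Since $N$ is only of order $L$, its local limits are Gibbs states at the same temperature. Let

$$D=J\varphi'(m^2)\,m,\qquad \Omega\mathbf v=J\varepsilon_1\varphi'(m^2)\,\mathbf v\times\mathbf m,\qquad Q=\{q:0<\varepsilon_q<b\varepsilon_1\}.$$

Thus $D$ is a constant of the motion, and $e^{t\Omega}$ is rotation about $\mathbf m$ at frequency $D\varepsilon_1$. If $b<2$, then for large $L$ the set $Q$ consists of the six shortest wave vectors.

**Theorem 1.** *Let $T>0$, and suppose every ergodic Gibbs state satisfies $M\le|\omega(\mathbf S_0)|\le M_+$. Then, with $\nu$-probability tending to one as $L\to\infty$,*

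$$(1-2\tau)JM\le D\le(1+2\tau)\frac JM,\qquad I\equiv\sum_{q\in Q}|\hat{\mathbf S}_q^\perp|^2\ge\frac{\tau\delta}3 , \tag{4}$$

*where $\perp$ denotes the part perpendicular to $\mathbf m$. For all $q\in Q$ and $t\ge0$,*

$$\big\|P_t\hat{\mathbf S}_q-e^{t\Omega}\hat{\mathbf S}_q\big\|_{L^2(\nu)}\le CL^{-5/2}\big[t+(\gamma t)^{1/2}\big], \tag{5}$$

*with $C$ independent of $L$, $t$ and the jump rates.*

The hypothesis holds for every $\tau$ whenever the only ergodic states are the rotations of one magnetized phase. Theorem 2 will verify it unconditionally for small $T/J$.

For Hamiltonian motion $P_t\hat{\mathbf S}_q$ is simply $\hat{\mathbf S}_q(t)$, so (5) describes individual trajectories. The transverse autocorrelation, summed over $Q$, is $I\cos(D\varepsilon_1t)$ up to the error in (5). The period is of order $L^2$, and the error vanishes for $t=o(L^{5/2})$. The damping rate is therefore $O(q^{5/2})$. In particular, the wave has no diffusive damping $\Lambda q^2$ at any fixed hopping rate.

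We first prove (5). In $L^2(\nu)$, $\mathcal A$ is antisymmetric and $\mathcal S$ is symmetric, with $\mathcal E(F)=-\langle F,\mathcal SF\rangle\ge0$. The operator $\Omega$ is antisymmetric and commutes with both. For smooth $F$, set $U=P_tF-e^{t\Omega}F$ and $w=(\mathcal A-\Omega)F$. Then $\dot U=\mathcal LU+e^{t\Omega}(w+\mathcal SF)$, and the Schwarz inequality gives

$$\frac d{dt}\|U\|^2\le-2\mathcal E(U)+2\|U\|\|w\|+2\sqrt{\mathcal E(U)\mathcal E(F)}\le2\|U\|\|w\|+\tfrac12\mathcal E(F).$$

Integrating and taking the supremum over earlier times yields

$$\|U(t)\|\le2t\|w\|+\sqrt{t\,\mathcal E(F)}. \tag{6}$$

Lattice flips leave $\hat{\mathbf S}_q$ unchanged, and an exchange changes it by at most $2|e^{-iq\cdot x}-e^{-iq\cdot y}|/V$. Hence

$$\mathcal E(\hat{\mathbf S}_q)\le2\gamma\varepsilon_q\langle1-n_0\rangle/V. \tag{7}$$

To bound $w$, write $\nu\propto e^{-\beta K}$ with $K=H+TN\varphi(m^2)$, and let $\mathbf R_xF=(\partial F/\partial\mathbf S_x)\times\mathbf S_x$. For $F=\hat{\mathbf S}_q$, differentiation gives

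$$w=V^{-1}\sum_xe^{-iq\cdot x}\,\mathbf R_xK .$$

For real $f$, the operator $R=\sum_xf_xR_x^a$ generates site-dependent rotations about axis $a$. Integration by parts, as in Mermin's argument [13], gives $\langle F\,RK\rangle=T\langle RF\rangle$. In particular,

$$\langle(RK)^2\rangle=T\langle R^2K\rangle,\qquad R^2H=J\sum_{\langle xy\rangle}(f_x-f_y)^2\big(\boldsymbol\sigma_x\cdot\boldsymbol\sigma_y-\sigma^a_x\sigma^a_y\big). \tag{8}$$

The last bracket is at most $n_xn_y$. If $|f_x|\le1$, then $|R\mathbf m|$ and $|R^2\mathbf m|$ are at most one, so $R^2\varphi(m^2)$ is bounded independently of $L$. Taking $f_x=\cos q\cdot x$ and $\sin q\cdot x$, we obtain

$$\|w\|^2\le CTJ(\varepsilon_q+\varepsilon_1)/V=O(L^{-5}).$$

With (6) and (7), this proves (5).

It remains to prove (4), which says that a wave is present and has nonzero frequency. Fix a small $\zeta>0$, and let $\bar{\boldsymbol\sigma}_x$ be the average of $\boldsymbol\sigma$ over a cube of side $\ell=2^j$ at $x$. Then $V^{-1}\sum_x|\bar{\boldsymbol\sigma}_x|^2=\sum_q\kappa_q|\hat{\boldsymbol\sigma}_q|^2$, where $\kappa_q\in[0,1]$ is the squared form factor of the cube. In this proof $o(1)$ denotes an error made arbitrarily small by taking $\zeta$ small, then $\ell$ large, then $L$ large.

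Polaron spins are independent and uniform given the other variables, so $\omega(\boldsymbol\sigma_0)=\omega(\mathbf S_0)$. Jensen's inequality in each ergodic component gives $\omega(|\bar{\boldsymbol\sigma}_0|^2)\ge M^2$ on $\mathcal G$. Also, $\omega[(|\bar{\boldsymbol\sigma}_0|-M_+)_+]$ decreases with $j$ by convexity and tends to zero by the ergodic theorem. Dini's theorem makes this convergence uniform on $\mathcal G$. By (2), and Hoeffding's inequality for the polaron spins, we therefore have

$$\sum_q\kappa_q|\hat{\boldsymbol\sigma}_q|^2\ge M^2-\zeta,\qquad\frac1V\sum_x(|\bar{\boldsymbol\sigma}_x|-M_+)_+\le\zeta,\qquad\max_q|\hat{\mathbf S}_q-\hat{\boldsymbol\sigma}_q|\le\zeta, \tag{9}$$

except with $\mu$-probability exponentially small in $V$. The same holds under $\nu$, since $d\nu/d\mu\le e^{CL}$.

Next we bound $Z$ from below by twisting the spins. Let $q_1=(2\pi/L,0,0)$. Let $E$ be the event that $m\le M_++2\zeta$, that $|\hat{\mathbf S}_{q_1}|,|\hat{\mathbf S}_{2q_1}|\le\zeta$, and that $\mathbf m$ lies within angle $\zeta$ of the positive $z$ axis. By (1), (9) and isotropy, $\mu(E)$ is bounded below as $L\to\infty$.

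Apply to each spin the rotation $O_x$ through angle $\theta$ about the axis $(\cos q_1\cdot x,\sin q_1\cdot x,0)$, where $\cos\theta=\sqrt{u_0}/M_+$. The matrix $O_x$ contains only the harmonics $0,\pm q_1,\pm2q_1$, and its spatial mean multiplies $\hat{\mathbf z}$ by $\cos\theta$. The image of $E$ therefore has $m^2\le u_0+o(1)$.

Only the $V$ bonds parallel to $q_1$ change their energy. On each of them $O_x^{-1}O_y$ is a rotation through an angle $\alpha$ with $\cos(\alpha/2)=1-\frac12\varepsilon_1\sin^2(\theta/2)$, so $1-\cos\alpha\le\varepsilon_1(1-\cos\theta)$. The matrix $\langle\sigma_x^a\sigma_y^{a'}\mid E\rangle_\mu$ is diagonal, because $E$ is invariant under spin rotations and reflections fixing $\hat{\mathbf z}$. Hence only the symmetric part of $1-O_x^{-1}O_y$ contributes to the mean energy change, and this part is $1-\cos\alpha$ times a projection. The mean change of $\beta H$ on $E$ is thus at most

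$$2N(1-\cos\theta)\le N(M_+^2-u_0)/u_0=N\delta(1+\tau/4)/u_0 .$$

The twist preserves the uniform measure, so Jensen's inequality and (3) give

$$Z\ge e^{-N[c+o(1)]},\qquad c=(1+\tau/2)\,\delta/u_0 . \tag{10}$$

Now introduce

$$Y=\sum_{q\ne0}\min\{\varepsilon_q/\varepsilon_1,\,b\}\,\kappa_q|\hat{\boldsymbol\sigma}_q|^2\le b .$$

From (1) and $-\ln(1-\lambda)\le\lambda/\zeta$ for $\lambda\le1-\zeta$,

$$\frac1N\ln\big\langle e^{(1-\zeta)NY}\big\rangle_\mu\le\frac{3bT}{\zeta J}\,\frac1V\sum_{q\ne0}\frac{\kappa_q}{\varepsilon_q}=o(1).$$

The last step holds because $1/\varepsilon_q$ is integrable in three dimensions and $\kappa_q\to0$ for $q\neq0$ as $\ell\to\infty$. Combining this with (10) and Markov's inequality, we find that with $\nu$-probability tending to one,

$$Y+\varphi(m^2)\le c+o(1). \tag{11}$$

Put $y=M^2-m^2$ and $X=\sum_{q\in Q}|\hat{\mathbf S}_q|^2$. Besides $Y\ge0$, we have from (9) that $Y\ge y-o(1)$ and $Y\ge b(y-X)-o(1)$. By (3), $\varphi(m^2)$ is at least both $b(\delta-y)$ and $(1-\tau)(\delta-y)$. Inserting these bounds in (11) gives, up to $o(1)$,

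$$b(\delta-y)\le c,\qquad\tau y\le c,\qquad b(\delta-X)\le c .$$

Since $\delta-c/b\ge2\tau\delta/5$ and $c<2\delta/M^2$, it follows that

$$0<y\le\frac{2\delta}{\tau M^2},\qquad X\ge\frac{2\tau\delta}5-o(1). \tag{12}$$

In particular $(1-\tau/2)M\le m\le M$, which with (3) proves the bounds on $D$.

Finally we show that $X$ is mostly transverse. Let $\mathbf e=\mathbf m/m$. By (9), the function $M_+-\mathbf e\cdot\bar{\boldsymbol\sigma}_x$ has mean absolute value at most $M_+-m+o(1)$, and this bounds each of its Fourier coefficients. As $\kappa_q\to1$ on $Q$ when $L\to\infty$,

$$|\mathbf e\cdot\hat{\mathbf S}_q|\le M_+-m+o(1)\le3\delta/(\tau M^3),\qquad q\in Q .$$

For large $L$, the set $Q$ has at most $(2\sqrt b+1)^3\le40/M^3$ elements. The longitudinal part of $X$ is thus at most $360\,\delta^2/(\tau^2M^9)\le0.036\,\tau\delta$. With (12) this gives $I\ge\tau\delta/3$ and completes the proof. ∎

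We now follow these waves to the Curie point. That the model has a first-order transition is due to Chayes, Shlosman and Zagrebnov [8]. We need a version that controls every ergodic state on the ordered side, and we derive it by standard chessboard methods [14].

**Theorem 2.** *Let $T/J$ be sufficiently small, and put $\eta=e^{-J/4T}$. There is a value $\Delta_c(T)=3J-T\ln(J/T)+O(T)$ with the following properties.*

*(i) For $\Delta<\Delta_c$, every ergodic Gibbs state has $\omega(n_0)\ge1-\eta$ and $|\omega(\mathbf S_0)|^2\ge1-2T/J$.*

*(ii) For $\Delta>\Delta_c$, every infinite-volume limit of $\mu$ has $\langle n_0\rangle\le\eta$. The probability that a path of sites with $n=1$ joins $0$ to $x\ne0$ is at most $\eta^{|x|_\infty}$, and so is $|\langle\mathbf S_0\cdot\mathbf S_x\rangle|$.*

For $\Delta$ slightly below $3J$, heating carries the system across this line. Given $\tau$, take $M^2=1-2T/J$ and $\delta=10^{-4}\tau^3M^9$. Then $M_+\ge1$ for small $T/J$, so Theorem 1 applies however close the system is to the transition. *The spin waves remain undamped up to $T_C$, with $D=J[1+O(\tau)]$.* The magnetization bound also holds for $n\equiv1$, so Theorem 1 is unconditional for the Heisenberg model at small $T/J$ as well.

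To prove Theorem 2, call an elementary cube full if $n=1$ at all its corners, empty if $n=0$ at all of them, and bad otherwise. The chessboard estimate [14] bounds the probability of prescribed patterns on distinct cubes by a product. Each factor is the $V$th root of the probability that the pattern, repeated by reflection, covers the torus.

Let $v=e^{\beta(3J-\Delta)}$. The empty torus has weight $1$. The full torus has weight at least $(v/C\beta J)^V$, as one sees by confining all spins to a cap of radius $(\beta J)^{-1/2}$. A repeated bad pattern has at least $3V/4$ bonds with $n_x\ne n_y$, so its weight is at most $\max(1,v)^Ve^{-3\beta JV/8}$. Summing over patterns, a set $A$ of cubes is entirely bad with probability at most $z^{|A|}$, where $z=C\beta Je^{-3\beta J/8}$.

This bound passes to any limit of $\mu$. Among $k$ disjoint translates of $A$, a fraction at least $p>ez^{|A|}$ is entirely bad with probability at most $(ez^{|A|}/p)^{pk}$. By the Borel-Cantelli lemma and the ergodic theorem, almost every ergodic component gives $A$ probability at most $ez^{|A|}$ of being entirely bad.

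The Peierls argument now applies in each component. The cubes outside all clusters of bad cubes form a connected sea, which is entirely full or entirely empty. A connected set of sites of the opposite type lies within a single cluster and its interior. If the set contains $0$ and $x$, that cluster has at least $r=\max(1,|x|_\infty)$ cubes. This has probability at most $\sum_{k\ge r}e(Cz)^k\le\eta^r$. In particular, the density $\omega(n_0)$ is within $\eta$ of $0$ or $1$.

By (2) and convexity, the density is the same throughout $\mathcal G$ for all but countably many $\Delta$, and it decreases from $1$ to $0$ as $\Delta$ increases. It therefore crosses the gap at a single value $\Delta_c$, and the density bounds hold throughout $\mathcal G$ on either side. Given $n$, distinct finite clusters of sites with $n=1$ can be rotated independently, which gives the correlation bound in (ii).

To locate $\Delta_c$, integrate the spins of the full torus along a spanning tree. Its weight is then at most $v^V(2\beta J)^{1-V}$. In the limit, a cube is therefore full with probability at most $v/2\beta J$ and empty with probability at most $C\beta J/v$. This forces $v$ to be of order $\beta J$ at $\Delta_c$.

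Lastly, apply (2) to $F=n_0-|\bar{\boldsymbol\sigma}_0|^2$, for which $\sum_xF_x=V\sum_q(1-\kappa_q)|\hat{\boldsymbol\sigma}_q|^2$. Since $1-\kappa_q\le C_\ell\varepsilon_q$, inequality (1) applies for small $s$ and yields

$$\omega(F)\le\frac{3T}J\int\frac{d^3q}{(2\pi)^3\varepsilon_q}<\frac TJ ,$$

the integral being $0.2527\ldots$. Letting $\ell\to\infty$ in an ergodic state gives $|\omega(\mathbf S_0)|^2\ge\omega(n_0)-T/J$, which proves (i). ∎

We turn next to the central peak, and to the unconstrained equilibrium fluctuations that neutrons measure. Norms now refer to the Gibbs measure, and $C$ is an absolute constant.

**Theorem 3.** *Let $T/J$ be sufficiently small, and fix $q\ne0$ and $t\ge0$.*

*(i) For $\Delta<\Delta_c$, add a field term $-h\sum_xS^3_x$ to $H$ and let $F=\hat S^1_q+i\hat S^2_q$. In the limit $L\to\infty$ followed by $h\downarrow0$,*

$$\limsup\frac{\|P_tF-e^{-iJ\varepsilon_qt}F\|}{\|F\|}\le C\sqrt{T/J}\,\big[J\varepsilon_qt+(\gamma\varepsilon_qt)^{1/2}\big].$$

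*(ii) For $\Delta>\Delta_c$ and $\gamma>0$, let $F=\sum_xf_x\mathbf S_x$, where $f_x=\ell^{-3/2}e^{-iq\cdot x}$ on a cube of side $\ell$ and $f_x=0$ elsewhere. In the limit $L\to\infty$ followed by $\ell\to\infty$,*

$$\limsup\frac{\|P_tF-e^{-\gamma\varepsilon_qt}F\|}{\|F\|}\le C\Big(1+\frac J\gamma\Big)\sqrt{\frac\eta{\varepsilon_q}} .$$

Thus the ferromagnet shows a narrow spin-wave line at every $q$. The paramagnet shows the exponential decay that corresponds to a central Lorentzian of width $\gamma\varepsilon_q\simeq\gamma q^2$, provided $|q|\gg(1+J/\gamma)e^{-J/8T}$. Both estimates are uniform up to the transition.

Part (i) is a moment argument. Write $m_z=\langle S_0^3\rangle$. Inversion symmetry removes the cross terms between spin components 1 and 2 in the norms below. Integration by parts, (8) and (1) give

$$V\langle F,\mathcal AF\rangle=-2iTm_z,\qquad V\|\mathcal AF\|^2\le2T(J\varepsilon_q+h),\qquad V\|F\|^2\le\frac{2T}{J\varepsilon_q}+\langle1-n_0\rangle .$$

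In the stated limit, Theorem 2 and convexity in $h$ give $\langle1-n_0\rangle\le\eta$ and $1-m_z\le2T/J$. Expanding the square, and applying the Schwarz inequality to the first two relations, we obtain

$$V\|(\mathcal A+iJ\varepsilon_q)F\|^2\le4TJ\varepsilon_q(1-m_z)+\eta(J\varepsilon_q)^2,\qquad V\|F\|^2\ge\frac{2Tm_z^2}{J\varepsilon_q}.$$

Since $\eta\le(T/J)^2$, inequalities (6) and (7) with $\Omega=-iJ\varepsilon_q$ prove (i).

For (ii), let $\nabla^2$ be the lattice Laplacian and put $\mathbf Z_{xy}=(n_x+n_y-n_xn_y)(\mathbf S_x-\mathbf S_y)$. Then

$$(\mathcal L+\gamma\varepsilon_q)F=\mathcal AF-\gamma\sum_{\langle xy\rangle}(f_y-f_x)\mathbf Z_{xy}+\gamma\sum_x[(\nabla^2+\varepsilon_q)f]_x\,\mathbf S_x .$$

In the limit, $\sum_{\langle xy\rangle}|f_x-f_y|^2\to\varepsilon_q$, and Theorem 2 gives $\|F\|^2=1+O(\eta)$. The first term has squared norm at most $3TJ\eta\varepsilon_q$, by (8). Given $n$, two of the $\mathbf Z_{xy}$ are orthogonal unless their bonds share a site or are joined by a path with $n=1$. Their covariance matrix therefore has absolute row sums at most $C\eta$, and the second term has squared norm at most $C\gamma^2\eta\varepsilon_q$. The third term comes from the surface of the cube and has squared norm $O(1/\ell)$. Part (ii) follows from

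$$P_tF-e^{-\gamma\varepsilon_qt}F=\int_0^te^{-\gamma\varepsilon_qs}P_{t-s}(\mathcal L+\gamma\varepsilon_q)F\,ds,$$

because $P_t$ is a contraction. ∎

These results bear on the choice left open in Ref. [1] between a uniform magnet and a mixture of two phases. In our model the hopping that produces a width $\gamma q^2$ in the paramagnet gives no width of that order to the coherent wave in the ferromagnet. A sample containing macroscopic regions of both phases shows the weighted sum of their spectra. As it converts, intensity passes from the spin waves to the central peak while the spin-wave energy stays finite, as observed.

The results have definite limits. The spins are classical, and the carriers enter only through $J$, $\Delta$ and $\gamma$. Theorem 1 concerns the longest waves at small fixed amplitude. It does not show that the thermal line of the infinite system becomes exactly sharp as $q\to0$, and it bounds $D$ without identifying it with the hydrodynamic value of Ref. [4]. We have not treated longitudinal dynamics in the ordered phase. Finally, Theorems 2 and 3 require $T_C\ll J$, whereas the measured $D(0)$ corresponds to $T_C\approx J$, so they establish the mechanism but do not fit the material. Theorem 1 has no such restriction and applies at any temperature at which the model has a single ferromagnetic phase.

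---

[1] J. W. Lynn, R. W. Erwin, J. A. Borchers, Q. Huang, A. Santoro, J-L. Peng, and Z. Y. Li, Phys. Rev. Lett. **76**, 4046 (1996).

[2] C. P. Adams *et al.*, Phys. Rev. B **70**, 134414 (2004). On damping caused by phase coexistence, see J. S. Helton *et al.*, arXiv:1708.08960.

[3] A. L. Chernyshev and R. S. Fishman, Phys. Rev. Lett. **90**, 177202 (2003).

[4] B. I. Halperin and P. C. Hohenberg, Phys. Rev. **188**, 898 (1969).

[5] J. Fröhlich, B. Simon, and T. Spencer, Commun. Math. Phys. **50**, 79 (1976).

[6] OpenAI, *Spontaneous magnetization in the quantum Heisenberg ferromagnet*, preprint (2026), github.com/openai/math.

[7] M. Correggi, A. Giuliani, and R. Seiringer, arXiv:1312.7873.

[8] L. Chayes, S. B. Shlosman, and V. A. Zagrebnov, J. Stat. Phys. **98**, 537 (2000).

[9] M. Moser, A. Prets, and W. L. Spitzer, arXiv:cond-mat/9909146.

[10] M. Kwaśnicki, M. Napiórkowski, S. Petrat, and M. Pietruszka, arXiv:2610.17883.

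[11] Yu. M. Bunkov and G. E. Volovik, J. Phys.: Condens. Matter **22**, 164210 (2010); A. Dhar and B. S. Shastry, Phys. Rev. Lett. **85**, 2813 (2000).

[12] R. B. Israel, *Convexity in the Theory of Lattice Gases* (Princeton, 1979); H.-O. Georgii, *Gibbs Measures and Phase Transitions* (de Gruyter, 1988), Chaps. 14–16.

[13] N. D. Mermin, J. Math. Phys. **8**, 1061 (1967).

[14] J. Fröhlich, R. Israel, E. H. Lieb, and B. Simon, Commun. Math. Phys. **62**, 1 (1978); M. Biskup, arXiv:math-ph/0610025. The exclusion of intermediate densities in all ergodic states is due to M. Biskup and R. Kotecký, arXiv:math-ph/0505011.
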